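\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bw}{\bigwedge\nolimits}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Combinatorial patchworking: a gap in higher codimension}
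\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e, L\'opez de Medrano and Rau bounded the Betti numbers of a $T$-manifold of codimension $k$ in a real toric variety of dimension $n$ by sums of Hodge numbers. We prove that for $n\ge4$ and $2\le k\le n-1$, each of these bounds can be lowered, in large degree, by a proportion that depends only on $n-k$. The triangulations need not be convex. This range cannot be enlarged: in projective space the bounds are asymptotically sharp exactly when $k\in\{0,1,n\}$ or $(n,k)=(3,2)$.
\end{abstract}

\maketitle
\tableofcontents

\subsection*{Notation}
Homology has coefficients in $\FF=\Z/2\Z$. The Betti numbers of a space $X$ are written $b_q(X)$, and their sum $b_*(X)$. The letter $\Delta$ stands for a non-singular lattice polytope in $\R^n$, that is, one of dimension $n$ whose toric variety is smooth. Its lattice volume is $\Vol(\Delta)$, and $\Delta_n$ is the standard simplex. The numbers $h^{p,q}(\Delta^k)$ and $b_*(\Delta^k)=\sum_{p,q}h^{p,q}(\Delta^k)$ refer to a smooth complex complete intersection of $k$ hypersurfaces with Newton polytope $\Delta$. We always put $m=n-k$.

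Triangulations $\Gamma$ are unimodular, and are not assumed convex. We identify a face $\sigma$ of $\Gamma$ with its set of vertices, so that $|\sigma|=\dim\sigma+1$, and we omit braces around a single vertex. The link of $\sigma$ is $\lk\sigma$, with $\lk\emptyset=\Gamma$. A face is \emph{interior} if it does not lie in the boundary of the polytope. The number of $i$-dimensional faces is $f_i(\Gamma)$, and $f_i^\circ(\Gamma)$ of them are interior.

\section{Introduction}

\subsection{Betti numbers of $T$-manifolds}

We first recall how Viro's patchworking \cite{Vir84} is extended to arbitrary codimension in \cite{BLR24}. The real toric variety of $\Delta$ is glued from $2^n$ copies $\Delta(s)$ of $\Delta$, indexed by the group $G=(\FF^n)^\vee$. Let $\Gamma$ be a unimodular triangulation of $\Delta$. For $\sigma\in\Gamma$, let $T(\sigma)\subset\FF^n$ be spanned by the differences of vertices of $\sigma$ reduced modulo $2$, and let $\sigma^\perp\subset G$ be its annihilator.

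A \emph{real phase structure} $\EE$ on the $k$-skeleton of $\Gamma$ attaches a coset $\EE(\kappa)\subset G$ of $\kappa^\perp$ to each $k$-simplex $\kappa$. It must satisfy a parity condition: in every $(k+1)$-simplex, each $s\in G$ belongs to $\EE(\kappa)$ for an even number of facets $\kappa$. In the copy $\Delta(s)$, take the cells dual to those $\kappa$ for which $s\in\EE(\kappa)$. The union of all these cells is a closed $PL$-manifold $X_{\Gamma,\EE}$ of dimension $m$, the \emph{$T$-manifold} of $\EE$. For $k=1$ one recovers Viro's $T$-hypersurfaces.

The main theorem of Brugall\'e, L\'opez de Medrano and Rau \cite[Theorem 1.2]{BLR24} is the inequality
\begin{equation}\label{eq:BLR}
b_q(X_{\Gamma,\EE})\le\sum_{p\ge0}h^{p,q}(\Delta^k).
\end{equation}
For $k=1$ and $\Gamma$ convex, it had been conjectured by Itenberg and proved by Renaudineau and Shaw \cite{RS23}. Its tropical counterpart in any codimension is in \cite{RRS23}.

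Equality holds in \eqref{eq:BLR} when $k=0$ or $k=n$. When $k=1$, Itenberg and Viro \cite{IV06} showed that \eqref{eq:BLR} is asymptotically sharp for the polytopes $d\Delta_n$. The remaining codimensions were first studied by Pasquereau \cite{Pas26}, who constructed $T$-curves attaining \eqref{eq:BLR} for every $d\Delta_3$. He also proved that the bound on $b_0$ is not asymptotically sharp for $T$-curves if $n\ge6$, nor for $T$-surfaces if $n\ge65$, and that no $T$-curve attains it on $d\Delta$ if $n\ge4$ and $d\ge n+1$. To our knowledge, nothing better than \eqref{eq:BLR} was known for $k\ge2$ and $m\ge3$.

Our main result improves \eqref{eq:BLR} for every Betti number, in all the dimensions and codimensions not covered by the above constructions.

\begin{thm}\label{thm:main}
For every $m\ge1$ there is $\epsilon_m>0$ with the following property. Let $\Delta\subset\R^n$ be a non-singular lattice polytope with $n\ge4$, and suppose that $k=n-m\ge2$. If $d$ is large enough in terms of $\Delta$, then every real phase structure $\EE$ on the $k$-skeleton of any unimodular triangulation $\Gamma$ of $d\Delta$ satisfies
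\[
\forall q\in\{0,\dots,m\},\qquad
b_q(X_{\Gamma,\EE})\le\sum_{p\ge0}h^{p,q}\big((d\Delta)^k\big)-\epsilon_m\,b_*\big((d\Delta)^k\big).
\]
\end{thm}

Together with the constructions of \cite{IV06,Pas26}, this settles the asymptotic sharpness of \eqref{eq:BLR} in projective spaces.

\begin{cor}\label{cor:class}
Let $0\le k\le n$ and $0\le q\le n-k$. The following are equivalent.
\begin{enumerate}
\item There are $T$-manifolds $X_d$ of codimension $k$, built on $d\Delta_n$, such that $b_q(X_d)\sim\sum_ph^{p,q}((d\Delta_n)^k)$ as $d\to\infty$.
\item Either $k\in\{0,1,n\}$, or $(n,k)=(3,2)$.
\end{enumerate}
\end{cor}

For the total Betti number, the relative loss is at least an inverse polynomial in $n$, whatever the codimension.

\begin{thm}\label{thm:total}
There is an absolute constant $c_0>0$ such that, in the setting of Theorem \ref{thm:main} and for $d$ large enough,
\[
b_*(X_{\Gamma,\EE})\le\big(1-c_0\,n^{-10}\big)\,b_*\big((d\Delta)^k\big).
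\]
\end{thm}

It is asked in \cite{BLR24} how $T$-manifolds compare with Sturmfels' patchworked complete intersections \cite{Stu94}. The latter include asymptotically maximal families, by a theorem of Bertrand \cite{Ber06}. In the range of Theorem \ref{thm:main} and in large degree, the real part of a member of such a family is therefore not homeomorphic to any $T$-manifold with the same Newton polytope and codimension.

\medskip
In codimension at least $3$, we also obtain an improvement of \eqref{eq:BLR} that involves no dilation.

\begin{thm}\label{thm:exact}
Let $\Gamma$ be a unimodular triangulation of $\Delta$, and let $\EE$ be a real phase structure on its $k$-skeleton, with $3\le k\le n-1$. Then
\[
\forall q\in\{0,\dots,m\},\qquad
b_q(X_{\Gamma,\EE})\le\sum_{p\ge0}h^{p,q}(\Delta^k)-\frac{f^\circ_{k-3}(\Gamma)}{48\,n^4}.
\]
In particular \eqref{eq:BLR} is strict for all these $q$ as soon as $(k-2)\Delta$ has an interior lattice point.
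\end{thm}

The last condition holds for $d\Delta$ whenever $(k-2)d\ge n+1$. For curves with $n=4$ this is Pasquereau's condition $d\ge n+1$, and for $n\ge5$ it is weaker.

Our last result is an explicit bound on the number of connected components.

\begin{thm}\label{thm:b0}
Let $\Gamma$ be a unimodular triangulation of $\Delta$, and let $\EE$ be a real phase structure on its $k$-skeleton, with $1\le k\le n-1$. Then
\[
b_0(X_{\Gamma,\EE})\le\frac{m+1}{m+2}\cdot\frac{k+1}{n+1}\,f_k(\Gamma)+\frac{\Vol(\Delta)}{m+2}\sum_{i=0}^{m-1}\binom ni .
\]
\end{thm}

For fixed $m$, in large degree and then large codimension, this is asymptotic to $\frac{m+1}{m+2}$ times the bound \eqref{eq:BLR}. In large degree it agrees with the bound of \cite{Pas26} for curves and is smaller for surfaces; see Remark \ref{rem:b0}.

We do not determine the optimal constants. The $\epsilon_m$ given by our proof is very small, and we do not know whether $n^{-10}$ can be replaced by a constant in Theorem \ref{thm:total}. Nor do we classify the cases of equality in \eqref{eq:BLR} in small degree.

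\subsection{Necklaces and the first differential}

The right-hand side of \eqref{eq:BLR} is the dimension of a part of the first page of the Renaudineau--Shaw spectral sequence. We bound the rank of the first differential from below. For hypersurfaces this differential was computed by Chenal \cite{Che24}, who used it to sharpen the bound on $b_0$ for certain triangulations.

In codimension $k\ge2$ there is an obstruction that no choice of $\EE$ can avoid. As observed in \cite{RRS22}, a real phase structure arranges the $k+2$ vertices of each $(k+1)$-simplex in a cyclic order, a \emph{necklace}. Any four points of a necklace span a pair of crossing chords. In Section \ref{sec:diff} we construct explicit cycles and cocycles, and show that the first differential pairs them according to these crossings (Proposition \ref{prop:pairing}). For curves, this amounts to the planarity obstruction used in \cite{Pas26}.

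\subsection{Counting crossings}

Crossings are plentiful, but they need not give independent classes. Indeed $T$-curves on $d\Delta_3$ can attain \eqref{eq:BLR} although every tetrahedron contains a crossing. In Section \ref{sec:rank} we extract large triangular submatrices from the pairing by colouring the vertices of $\Gamma$ at random. For $k\ge3$, every interior face with $k-2$ vertices contributes, which gives Theorem \ref{thm:exact}. For $k=2$, and for Theorem \ref{thm:total}, we need in addition an inequality of Gr\"unbaum--Kalai--Sarkaria type, which comes from the hard Lefschetz theorem for simplicial spheres. The independence of $\epsilon_m$ from $k$ rests on a lemma about chords, proved in Appendix \ref{sec:app}. Theorem \ref{thm:b0} is a direct count, carried out in Section \ref{sec:b0}.

\section{Preliminaries}

\subsection{The sign cosheaf}

The homology groups of \cite{BLR24} are computed on the poset $\Xi$ of pairs $(F,\sigma)$, where $F$ is a face of $\Delta$ and $\sigma\in\Gamma$ lies in $F$. We only need the cells $[\sigma]=(\Delta,\sigma)$. The cell $[\sigma]$ has dimension $n+1-|\sigma|$, and it occurs only in the boundary of the cells $[\tau]$ with $\tau$ a facet of $\sigma$. If $\sigma$ is interior, the boundary of $[\sigma]$ consists exactly of the cells $[\sigma\cup v]$ with $v$ a vertex of $\lk\sigma$.

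On these cells, the cosheaves $\F_p=\F_p^k$ and $\SSS$ of \cite{BLR24} are
\[
\F_p(\sigma)=\sum_\kappa\bw^p\kappa^\perp\subset\bw^pG,\qquad
\SSS(\sigma)=\FF^{\EE(\sigma)},\qquad\text{where }\EE(\sigma)=\bigcup_\kappa\EE(\kappa).
\]
Here $\kappa$ runs over the $k$-dimensional faces of $\sigma$, and the cosheaf maps are the inclusions. If $\Pi\subset G$ is an affine subspace of dimension $p$, we write $1_\Pi\in\FF^G$ for its indicator function, and $\vec\Pi\in\bw^pG$ for the exterior product of a basis of its direction.

The next statement gathers \cite[Theorem 1.4, Propositions 4.11, 4.13 and 4.14]{BLR24}. The filtration is the one introduced in \cite{RS23,RRS23}.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item The space $X_{\Gamma,\EE}$ is a closed $PL$-manifold of dimension $m$, and $H_q(X_{\Gamma,\EE})\cong H_q(\Xi;\SSS)$.
\item One has $\dim H_q(\Xi;\F_p)=h^{p,q}(\Delta^k)$.
\item There is a finite filtration $\SSS=\SSS_0\supset\SSS_1\supset\cdots$ with $\SSS_p/\SSS_{p+1}\cong\F_p$. The space $\SSS_p(\sigma)$ is spanned by the $1_\Pi$, where $\Pi$ is an affine subspace of dimension $p$ of some $\EE(\kappa)$ with $\kappa\subset\sigma$. The projection $y\mapsto\bar y$ onto $\F_p(\sigma)$ sends $1_\Pi$ to $\vec\Pi$.
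\end{enumerate}
\end{thm}

The first differential of the associated spectral sequence is the connecting homomorphism
\[
d^1\colon H_q(\Xi;\F_p)\longrightarrow H_{q-1}(\Xi;\F_{p+1}).
\]
For $1\le q\le m$, let $\delta_q$ be its rank when $p=m-q$, and set $\delta_0=\delta_{m+1}=0$. Passing to the second page gives
\begin{equation}\label{eq:defect}
b_q(X_{\Gamma,\EE})\le\sum_{p\ge0}h^{p,q}(\Delta^k)-\delta_q-\delta_{q+1}.
\end{equation}

Let $\Pi$ have dimension $p$, and let $u_1,\dots,u_j\in\FF^n$. A monomial on $\FF^p$ has non-zero sum only if it involves all $p$ variables, and permanents are determinants in characteristic $2$. Hence
\begin{equation}\label{eq:sum}
\sum_{s\in\Pi}s(u_1)\cdots s(u_j)=
\begin{cases}
0&\text{if }j<p,\\
\langle\vec\Pi,u_1\wedge\dots\wedge u_p\rangle&\text{if }j=p.
\end{cases}
\end{equation}
By linearity, every $y\in\SSS_p(\sigma)$ satisfies
\begin{equation}\label{eq:bar}
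\langle\bar y,u_1\wedge\dots\wedge u_p\rangle=\sum_{s\in G}y(s)\,s(u_1)\cdots s(u_p).
\end{equation}

\subsection{Necklaces}

Suppose that $k\ge2$. If $u\in T(\kappa)$, all elements of $\EE(\kappa)$ take the same value on $u$, which we denote by $\EE(\kappa)(u)$. The cyclic order in the next lemma is that of \cite{RRS22}.

\begin{lemma}\label{lem:necklace}
Every face $\theta$ with $k+2$ vertices carries a cyclic order on its vertices, with the following property. For distinct $a,a',b,b'\in\theta$, one has
\[
\EE(\theta\setminus a)(b'-b)+\EE(\theta\setminus a')(b'-b)=1
\]
if and only if the pairs $\{a,a'\}$ and $\{b,b'\}$ alternate.
\end{lemma}

\begin{proof}
For $v\in\theta$, let $g_v\in G/\theta^\perp=T(\theta)^\vee$ be the linear part of the barycentric coordinate of $v$, reduced modulo $2$. The only linear relation between the $g_v$ is $\sum_vg_v=0$. The image of $\EE(\theta\setminus v)$ in $G/\theta^\perp$ consists of two points that differ by $g_v$. We view it as an edge labelled $v$.

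By the parity condition, the graph formed by these $k+2$ edges has even degrees, so it contains a cycle. The $g_v$ along a cycle add up to zero, so this cycle uses all the edges. It defines the cyclic order.

Let $s$ and $s'$ be endpoints of the edges $a$ and $a'$. Up to multiples of $g_a$ and $g_{a'}$, the sum $s+s'$ equals the sum of the $g_v$ over one of the two open arcs between $a$ and $a'$. Thus $(s+s')(b'-b)=1$ if and only if this arc contains exactly one of $b$ and $b'$.
\end{proof}

\begin{defi}
A \emph{chord} of $\theta$ is a pair of its vertices. Two chords \emph{cross} if they are disjoint and alternate. Two faces $Z,U$ with $k$ vertices \emph{cross} if $Z\cup U$ is a face with $k+2$ vertices in which the chords $Z\setminus U$ and $U\setminus Z$ cross.
\end{defi}

\subsection{Balanced weights}

Let $Z$ be a face with $|Z|\le n-1$, possibly empty, and let $j\ge|Z|+2$. We denote by $M_j(Z)$ the space of $\FF$-valued functions $c$ on the faces with $j$ vertices that contain $Z$, subject to the following condition. For every face $\tau\supset Z$ with $j-1$ vertices and every $b\in\tau$,
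\begin{equation}\label{eq:bal}
\sum_{w\in\lk\tau}c(\tau\cup w)\,(w-b)\in T(\tau).
\end{equation}
These are Minkowski weights \cite{FS97}, or stresses \cite{Lee96}, modulo $2$. If $Z\subset Z_1$, restriction maps $M_j(Z)$ to $M_j(Z_1)$.

The $h$-vector of a pure complex $L$ whose facets have $r$ vertices is defined by $\sum_ih_i(L)t^i=\sum_{\sigma\in L}t^{|\sigma|}(1-t)^{r-|\sigma|}$. The following lemma is standard.

\begin{lemma}\label{lem:weights}
One has $\dim M_j(Z)\ge h_{j-|Z|}(\lk Z)$. If $Z$ is interior, then for every face $\tau\supset Z$ with $j$ vertices there is $c\in M_j(Z)$ with $c(\tau)=1$.
\end{lemma}

\begin{proof}
The complex $L=\lk Z$ is a ball or a sphere, and its facets have $r=n+1-|Z|$ vertices. Put $\tilde v=(v,1)\in\FF^{n+1}$. Let $A$ be the quotient of the Stanley--Reisner ring $\FF[L]$ by the elements $\ell_\mu=\sum_v\mu(\tilde v)x_v$, where $\mu$ runs over the linear forms vanishing on $\tilde z$ for all $z\in Z$. By unimodularity, the $\ell_\mu$ span a linear system of parameters. Hence $A$ is spanned by the square-free monomials $x_B$ with $B\in L$, and $\dim A_i=h_i(L)$ because $L$ is Cohen--Macaulay; see \cite[Chapters II and III]{Sta96}.

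A linear form $\phi$ on $A_{j-|Z|}$ is thus determined by the function $c(Z\cup B)=\phi(x_B)$. Let $\tau$ be as in \eqref{eq:bal}, and let $\mu$ vanish on $\tilde v$ for all $v\in\tau$. The relation $\phi(\ell_\mu x_{\tau\setminus Z})=0$ reads $\sum_wc(\tau\cup w)\mu(\tilde w)=0$. This gives \eqref{eq:bal}, and proves the first claim.

If $Z$ is interior, then $L$ is a sphere and $h_r(L)=1$. A non-zero form on $A_r$ gives a non-zero weight on the $n$-simplices containing $Z$. By \eqref{eq:bal} it takes equal values on adjacent simplices, so it is constant. Hence $x_B\ne0$ in $A$ for every facet $B$ of $L$, and therefore for every face. It remains to choose $\phi$ with $\phi(x_{\tau\setminus Z})=1$.
\end{proof}

\subsection{Face numbers}

From the definition of the $h$-vector we get
\[
\sum_{Y\in\Gamma}\sum_lh_l(\lk Y)\,u^{|Y|}t^l
=\sum_{\sigma\in\Gamma}(u+t)^{|\sigma|}(1-t)^{n+1-|\sigma|}
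=\sum_jh_j(\Gamma)(u+t)^j(1+u)^{n+1-j}.
\]
Comparing coefficients gives
\begin{equation}\label{eq:links}
\sum_{|Y|=y}h_l(\lk Y)=\sum_jh_j(\Gamma)\binom jl\binom{n+1-j}{y+l-j}.
\end{equation}
For $l=0$, the left-hand side is $f_{y-1}(\Gamma)$.

Now let $\Gamma$ be a unimodular triangulation of $d\Delta$, and put $V=\Vol(d\Delta)=d^n\Vol(\Delta)$. In the following estimates the implied constants depend on $\Delta$, but not on $\Gamma$. There are $O(d^{n-1})$ faces in the boundary, and $f_0^\circ(\Gamma)=V/n!+O(d^{n-1})$. The $h$-vector of $\Gamma$ is non-negative, and it is the numerator of the Ehrhart series of $d\Delta$ \cite{BM85}. Therefore
\begin{equation}\label{eq:euler}
h_j(\Gamma)=a_{n,j}V+O(d^{n-1}),
\end{equation}
where $a_{n,j}$ is the proportion of permutations of $n$ letters with $j-1$ descents. One has $a_{n,j}=a_{n,n+1-j}>0$ for $1\le j\le n$.

Finally, let $k\ge1$. By the Lefschetz hyperplane theorem, the Betti numbers of the complete intersection outside the middle degree do not depend on $d$. By adjunction, its Euler characteristic is $(-1)^m\binom{n-1}{m}V+O(d^{n-1})$. Hence
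\begin{equation}\label{eq:betti}
b_*\big((d\Delta)^k\big)=\binom{n-1}{m}V+O(d^{n-1}).
\end{equation}

\section{The first differential}\label{sec:diff}

In this section and the next, $2\le k\le n-1$ and $1\le q\le m$. We put $p=m-q$ and $M(Z)=M_{k+p+2}(Z)$. The cell $[\tau]$ has dimension $q$ when $|\tau|=k+p+1$, and dimension $q-1$ when $|\tau|=k+p+2$.

\subsection{Cycles}

Let $U\subset\rho$ be faces with $|U|=k$ and $|\rho|=k+p$, and suppose that $\rho$ is interior. Put $P=\rho\setminus U$ and pick $b\in U$. The vectors $u-b$, for $u\in P$, are independent modulo $T(U)$. So we may choose $\xi\in\bw^pU^\perp$ with
\begin{equation}\label{eq:xi}
\Big\langle\xi,\bigwedge_{u\in P}(u-b)\Big\rangle=1.
\end{equation}
This condition does not depend on the choice of $b\in U$.

\begin{lemma}\label{lem:lift}
For every vertex $a$ of $\lk\rho$, there are vertices $v_{a,i}\in P\cup a$ and affine subspaces $\Pi_{a,i}\subset\EE(U\cup v_{a,i})$ of dimension $p$ such that $\xi=\sum_i\vec\Pi_{a,i}$. In particular $\xi\in\F_p(\rho\cup a)$.
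\end{lemma}

\begin{proof}
Complete the vectors $v-b$, for $v\in(\rho\cup a)\setminus b$, to a basis of $\FF^n$, and expand $\xi$ in the dual basis. Each term is a product of $p$ dual vectors, none of which corresponds to a vertex of $U$. Since $|P\cup a|=p+1$, it also omits the dual vector of some $v\in P\cup a$. Its factors then lie in $(U\cup v)^\perp$, which is the direction of $\EE(U\cup v)$.
\end{proof}

We define
\[
\alpha(U,\rho)=\sum_{a\in\lk\rho}\xi\,[\rho\cup a]\in C_q(\Xi;\F_p).
\]
The faces $\rho\cup a$ are interior, and each cell $[\rho\cup a\cup a']$ appears twice in the boundary. So $\alpha(U,\rho)$ is a cycle. The elements $y_a=\sum_i1_{\Pi_{a,i}}$ lift its coefficients to $\SSS_p$. Consequently $d^1\alpha(U,\rho)$ is represented by
\begin{equation}\label{eq:dalpha}
\sum_{\{a,a'\}\in\lk\rho}\overline{y_a+y_{a'}}\;[\rho\cup a\cup a'],
\end{equation}
where the bar is the projection $\SSS_{p+1}\to\F_{p+1}$.

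\subsection{Cocycles}

For a simplex $B=\{b_0,\dots,b_j\}$, let $\vol(B)=(b_1-b_0)\wedge\dots\wedge(b_j-b_0)$ be the generator of $\bw^jT(B)$. Let $Z$ be a face with $k$ vertices, and let $c\in M(Z)$. We define a linear form $\gamma(Z,c)$ on $C_{q-1}(\Xi;\F_{p+1})$ by
\[
z\,[\tau]\longmapsto c(\tau)\,\langle z,\vol(\tau\setminus Z)\rangle\qquad\text{if }\tau\supset Z,
\]
and by zero on all other cells of $\Xi$.

\begin{lemma}
The form $\gamma(Z,c)$ vanishes on boundaries.
\end{lemma}

\begin{proof}
It suffices to consider the boundary of $z\,[\tau]$, with $|\tau|=k+p+1$ and $z\in\F_{p+1}(\tau)$. The value of $\gamma(Z,c)$ on it is $\langle z,\omega\rangle$, where
\[
\omega=\sum_{w\in\lk\tau,\ Z\subset\tau\cup w}c(\tau\cup w)\,\vol\big((\tau\cup w)\setminus Z\big).
\]
We claim that $\omega\in\bw^{p+1}T(\tau)$. If $Z\not\subset\tau$, every $w$ in the sum belongs to $Z$, so $(\tau\cup w)\setminus Z\subset\tau$. If $Z\subset\tau$, choose $b\in\tau\setminus Z$. Then
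\[
\omega=\vol(\tau\setminus Z)\wedge\sum_wc(\tau\cup w)(w-b),
\]
and the claim follows from \eqref{eq:bal}.

For a $k$-simplex $\kappa\subset\tau$, the image of $\kappa^\perp$ in $T(\tau)^\vee$ has dimension $p$. Hence $\bw^{p+1}\kappa^\perp$ annihilates $\omega$, and so does $z$.
\end{proof}

\subsection{The pairing}

\begin{prop}\label{prop:pairing}
Let $x\in\FF$ be the value of $\gamma(Z,c)$ on $d^1\alpha(U,\rho)$.
\begin{enumerate}
\item If $Z\cup\rho\notin\Gamma$, or if $|Z\cap U|<k-2$, then $x=0$.
\item Suppose that $Z\cup\rho\in\Gamma$, that $|Z\cap U|=k-2$, and that $Z\cap\rho=Z\cap U$. Then $x=c(Z\cup\rho)$ if $Z$ and $U$ cross, and $x=0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:dalpha}, the number $x$ is a sum over the faces $\tau=\rho\cup a\cup a'$ that contain $Z$. There are none if $Z\cup\rho\notin\Gamma$. Fix such a face, put $B=\tau\setminus Z$, and pick $b\in B$. By \eqref{eq:bar}, the contribution of $\tau$ is $c(\tau)$ times
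\begin{equation}\label{eq:contrib}
\sum_\Pi\ \sum_{s\in\Pi}\ \prod_{u\in B\setminus b}s(u-b),
\end{equation}
where $\Pi$ runs over the $\Pi_{a,i}$ and the $\Pi_{a',i}$. The product has $p+1$ factors, and the direction of each $\Pi$ lies in $U^\perp$.

Suppose that $|Z\cap U|<k-2$. Then $|B\cap U|\ge3$, and we take $b\in B\cap U$. Two of the factors are constant on each $\Pi$. By \eqref{eq:sum}, the product of the other $p-1$ factors has sum zero on $\Pi$. This proves (1).

In case (2), the only contributing face is $\tau=Z\cup\rho$. We have $Z\setminus U=\{a,a'\}$ and $B=P\cup\{b,b'\}$, where $\{b,b'\}=U\setminus Z$. The factor $s(b'-b)$ is constant on $\Pi_{a,i}$. So by \eqref{eq:sum}, this subspace contributes
\[
\EE(U\cup v_{a,i})(b'-b)\cdot\Big\langle\vec\Pi_{a,i},\bigwedge_{u\in P}(u-b)\Big\rangle
\]
to \eqref{eq:contrib}. If $v_{a,i}\in P$, the bracket vanishes, because the direction of $\Pi_{a,i}$ annihilates $v_{a,i}-b$. We may thus replace $v_{a,i}$ by $a$ in the first factor for every $i$. By \eqref{eq:xi}, the sum over $i$ is then $\EE(U\cup a)(b'-b)$. The same holds for $a'$, so that
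\[
x=c(\tau)\big(\EE(U\cup a)(b'-b)+\EE(U\cup a')(b'-b)\big).
\]
We conclude with Lemma \ref{lem:necklace}, applied to $\theta=Z\cup U$.
\end{proof}

\section{The rank of the first differential}\label{sec:rank}

Suppose we have $r$ cycles $\alpha_i$ and $r$ cocycles $\gamma_j$ as above. If the matrix $(\gamma_j(d^1\alpha_i))_{i,j}$ is triangular with ones on the diagonal, then $\delta_q\ge r$. We give two ways of producing such matrices.

\subsection{Leading faces}

Order the vertices of $\Gamma$, and compare two sets of vertices by declaring larger the one that contains the largest element of their symmetric difference. The comparison is unchanged if we add to both sets the same set, disjoint from them.

Let $|Z|\le k$. A face $\tau\supset Z$ with $k+p+2$ vertices is \emph{$Z$-leading} if it is the largest face in the support of some $c\in M(Z)$. By Gaussian elimination there are $\dim M(Z)$ such faces. Restriction of weights shows that a $Z$-leading face $\tau$ is also $Z_1$-leading whenever $Z\subset Z_1\subset\tau$ and $|Z_1|\le k$.

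\begin{defi}\label{def:B}
Let $Y$ be a face with $k-2$ vertices. We denote by $\BB(Y)$ the set of faces $B\in\lk Y$ with $p+2$ vertices for which there are edges $e\in\lk(Y\cup B)$ and $e'\subset B$ such that
\begin{enumerate}
\item the faces $Y\cup e$ and $Y\cup e'$ cross;
\item the face $Y\cup e\cup B$ is $(Y\cup e)$-leading.
\end{enumerate}
We write $\beta_q$ for the number of pairs $(Y,B)$ with $B\in\BB(Y)$ and $Y\cup B$ interior.
\end{defi}

\begin{prop}\label{prop:beta}
One has $\delta_q\ge\beta_q/(48\,n^4)$.
\end{prop}

\begin{proof}
For each pair $(Y,B)$ counted by $\beta_q$, fix $e$ and $e'$ as in Definition \ref{def:B}. Fix also $c\in M(Y\cup e)$ such that $Y\cup e\cup B$ is the largest face in its support.

Colour the vertices of $\Gamma$ independently: red with probability $\frac1{2n}$, blue with probability $\frac1{2n}$, and grey otherwise. Select the pair $(Y,B)$ if both vertices of $e$ are red, both vertices of $e'$ are blue, and the other $k+p-2\le n-1$ vertices of $Y\cup B$ are grey. This has probability at least
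\[
(2n)^{-4}\Big(1-\frac1n\Big)^{n-1}\ge\frac1{48\,n^4}.
\]
Hence some colouring selects at least $\beta_q/(48n^4)$ pairs. Index them by $i$, and put
\[
U_i=Y_i\cup e_i',\qquad\rho_i=Y_i\cup B_i,\qquad Z_i=Y_i\cup e_i.
\]

Let $x_{ij}$ be the value of $\gamma(Z_j,c_j)$ on $d^1\alpha(U_i,\rho_i)$, and suppose that $x_{ij}\ne0$. The colours show that $Z_j\cap U_i=Y_i\cap Y_j$, so $Y_i=Y_j$ by Proposition \ref{prop:pairing}(1). As $\rho_i$ has no red vertex, Proposition \ref{prop:pairing}(2) applies and gives $c_j(Z_j\cup B_i)\ne0$. Therefore $B_i\le B_j$. The same proposition gives $x_{ii}=1$. So the matrix $(x_{ij})$ is triangular with ones on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $Y$ be an interior face with $k-2$ vertices. By Lemma \ref{lem:weights} we have $M(Y)\ne0$, so there is a $Y$-leading face $\tau$. Choose four of the $p+4$ vertices of $\tau\setminus Y$. Together with $Y$ they form a face with $k+2$ vertices, in which they split into two crossing chords $e$ and $e'$. Then $\tau\setminus(Y\cup e)\in\BB(Y)$. Hence $\beta_q\ge f^\circ_{k-3}(\Gamma)$ for all $1\le q\le m$. The inequality now follows from Proposition \ref{prop:beta} and \eqref{eq:defect}.

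Suppose that $x$ is an interior lattice point of $(k-2)\Delta$. The point $x/(k-2)$ lies in the relative interior of an interior face $\tau$. By unimodularity, $x$ is a sum of $k-2$ vertices of $\tau$ in which every vertex occurs. Thus $|\tau|\le k-2$, and $\tau$ lies in an interior face with $k-2$ vertices.
\end{proof}

\subsection{Shadows}

When $k=2$ there is only one face $Y$, so we need a better estimate of $|\BB(Y)|$. We use the hard Lefschetz theorem for spheres, due to Adiprasito \cite{Adi18} and to Papadakis and Petrotou \cite{PP20}, in the form given by Karu and Xiao \cite[Theorem 1.2]{KX23}.

\begin{thm}\label{thm:HL}
Let $S$ be a simplicial homology sphere over $\FF$ whose facets have $r$ vertices. There are a field $\KK$ of characteristic $2$ and linear forms $\ell_0,\dots,\ell_r\in\KK[S]$ such that, in $A=\KK[S]/(\ell_1,\dots,\ell_r)$, multiplication by $\ell_0^{r-2i}$ is an isomorphism $A_i\to A_{r-i}$ for all $i\le r/2$.
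\end{thm}

The case $t=l$ of the next lemma is a form of the Gr\"unbaum--Kalai--Sarkaria inequality, whose derivation from the Lefschetz property is known; see \cite{Adi18}.

\begin{lemma}\label{lem:shadow}
Let $S$ be as in Theorem \ref{thm:HL}, and let $r-l<t\le l\le r$. Let $\mathcal R$ and $\mathcal K$ be families of faces of $S$ with $l$ and $l-1$ vertices respectively. If each member of $\mathcal R$ contains at least $t$ members of $\mathcal K$, then
\[
|\mathcal R|\le(r+1)\binom{l-1}{l-t}|\mathcal K|.
\]
\end{lemma}

\begin{proof}
First let $t=l$, so that $l>r/2$. Theorem \ref{thm:HL} gives $A_l=\ell_0A_{l-1}$, that is,
\[
\KK[S]_l=\sum_{i=0}^r\ell_i\,\KK[S]_{l-1}.
\]
Pass to the quotient of $\KK[S]$ by the monomials that divide no $x_R$ with $R\in\mathcal R$. It has dimension $|\mathcal R|$ in degree $l$, and at most $|\mathcal K|$ in degree $l-1$. Hence $|\mathcal R|\le(r+1)|\mathcal K|$.

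In general, choose in each $R\in\mathcal R$ a subset $W$ with $l-t$ vertices such that $R\setminus v\in\mathcal K$ for all $v\in R\setminus W$. The link of $W$ in $S$ is a homology sphere whose facets have $r-l+t<2t$ vertices. By the first case, applied in this link, the number of $R$ for which $W$ was chosen is at most $r+1$ times the number of members of $\mathcal K$ containing $W$. Now sum over $W$.
\end{proof}

\begin{prop}\label{prop:B}
Suppose that $1\le q\le m/2$. For every face $Y$ with $k-2$ vertices,
\[
|\BB(Y)|\ge n^{-4}\,h_{p+4}(\lk Y).
\]
If $k=2$ and $q=1$, one also has $|\BB(\emptyset)|\ge n^{-4}f_0^\circ(\Gamma)$.
\end{prop}

\begin{proof}
Adding to $\Gamma$ a cone over its boundary gives a simplicial sphere. The link $S$ of $Y$ in this sphere contains $\lk Y$, and its facets have $r=m+3$ vertices. Let $\mathcal L$ be the family of faces $\lambda\in\lk Y$ with $p+3$ vertices such that $Y\cup v\cup\lambda$ is $(Y\cup v)$-leading for some vertex $v$.

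Take such $\lambda$ and $v$, and three vertices $w_1,w_2,w_3$ of $\lambda$. In the necklace of $Y\cup\{v,w_1,w_2,w_3\}$, one of the chords $\{v,w_i\}$ crosses the chord joining the other two $w$'s. For this $i$ we have $\lambda\setminus w_i\in\BB(Y)$. So all but at most two facets of $\lambda$ belong to $\BB(Y)$. We apply Lemma \ref{lem:shadow} with $l=p+3$ and $t=p+1$, which is allowed because $r-l=q\le p$. This gives
\[
|\mathcal L|\le(m+4)\binom{m+1}{2}|\BB(Y)|.
\]

If $\tau$ is $Y$-leading, every facet of $\tau\setminus Y$ belongs to $\mathcal L$. Lemma \ref{lem:shadow} with $l=t=p+4$ and Lemma \ref{lem:weights} give
\[
h_{p+4}(\lk Y)\le\dim M(Y)\le(m+4)\,|\mathcal L|.
\]
As $m\le n-2$, we have $(m+4)^2\binom{m+1}2\le n^4$, and the first claim follows.

Let $k=2$ and $q=1$, so that $k+p+2=n+1$. By Lemma \ref{lem:weights}, each interior vertex $v$ lies in a $v$-leading $n$-simplex $v\cup\lambda$. A given $\lambda$ lies in at most two $n$-simplices. Hence $f_0^\circ(\Gamma)\le2|\mathcal L|$, which gives the second claim.
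\end{proof}

\subsection{Large codimension}

From now until the end of this section, $\Gamma$ triangulates $d\Delta$ and $V=\Vol(d\Delta)$. For fixed $m$ and large $k$, Proposition \ref{prop:beta} is too weak. We replace it by an argument that uses many crossings in the same necklace.

\begin{prop}\label{prop:large}
For every $m\ge1$ there are $k_0$ and $\eta>0$ such that, if $k\ge k_0$ and $d$ is large enough in terms of $\Delta$, then $\delta_q\ge\eta\,n^mV$ for all $1\le q\le m$.
\end{prop}

\begin{proof}
The positive constants $c_1,c_2,D,\mu$ below depend only on $m$. We assume that $k$ is large in terms of $m$, and $d$ in terms of $\Delta$.

\medskip\noindent\textbf{Step 1: faces with small links.}
By \eqref{eq:links}, \eqref{eq:euler} and the symmetry of the $a_{n,j}$,
\[
f_{k-1}(\Gamma)=\sum_jh_j(\Gamma)\binom{n+1-j}{m+1}\ge\frac13\binom{\lceil(n+1)/2\rceil}{m+1}V.
\]
Hence $f^\circ_{k-1}(\Gamma)\ge2c_1n^{m+1}V$. Summed over all faces with $k$ vertices, the number of vertices of the link is
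\[
(k+1)f_k(\Gamma)\le(k+1)\binom{n+1}{m}V\le(n+1)^{m+1}V.
\]
So for a suitable integer $D$, at least $c_1n^{m+1}V$ faces with $k$ vertices are interior and have at most $D$ vertices in their link. Call these faces \emph{light}.

\medskip\noindent\textbf{Step 2: crossings.}
Let $\theta$ be a face with $k+2$ vertices. Call a chord $e$ of $\theta$ light if $\theta\setminus e$ is light. By Step 1 there are at least $c_1n^{m+1}V$ pairs $(\theta,e)$ with $e$ light. There are at most $(n+1)^{m-1}V$ faces $\theta$, each with at most $(n+1)^2$ chords. So for a suitable $\mu$, at least $\mu n^{m-1}V$ of the faces $\theta$ have at least $\mu(k+2)^2$ light chords.

Apply Lemma \ref{lem:chords} to each of them. We obtain at least $c_2n^mV$ triples $(\theta_i,e_i,e_i')$, where $e_i$ and $e_i'$ are crossing light chords of $\theta_i$. Moreover, if $\theta_i=\theta_j$ and $i\ne j$, then $e_i$ and $e_j'$ are disjoint and do not cross.

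For each $\theta$, fix a face $\tau_\theta\supset\theta$ with $k+p+2$ vertices. Put
\[
U_i=\theta_i\setminus e_i,\qquad\rho_i=\tau_{\theta_i}\setminus e_i,\qquad Z_i=\theta_i\setminus e_i'.
\]
These faces are interior. By Lemma \ref{lem:weights}, choose a weight $c^{(i)}\in M(Z_i)$ with $c^{(i)}(\tau_{\theta_i})=1$. Let $x_{ij}$ be the value of $\gamma(Z_j,c^{(j)})$ on $d^1\alpha(U_i,\rho_i)$. When $\theta_i=\theta_j$, Proposition \ref{prop:pairing}(2) shows that $x_{ij}=1$ if $i=j$, and $x_{ij}=0$ otherwise.

\medskip\noindent\textbf{Step 3: selection.}
Colour the vertices independently: red with probability $\frac1{4D}$, blue with probability $\frac1{4D}$, and grey otherwise. Select $i$ if $e_i$ is red, $e_i'$ is blue, and all other vertices of $\lk U_i$ and $\lk Z_i$ are grey. This has probability at least $(4D)^{-4}/4$. Fix a colouring that selects at least this proportion of the triples.

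Let $\omega(\theta)$ be the number of red vertices of $\theta$ minus the number of blue ones. Let $i$ be selected. Since $e_i'\subset U_i$, the link of $U_i$ has no blue vertex, and its red vertices are those of $e_i$. So among the faces with $k+2$ vertices containing $U_i$, the face $\theta_i$ is the only one that maximises $\omega$. Likewise, among those containing $Z_i$, it is the only one that minimises $\omega$.

Suppose that $i$ and $j$ are selected and $x_{ij}\ne0$. By Proposition \ref{prop:pairing}(1), the set $U_i\cup Z_j$ is a face with at most $k+2$ vertices. It lies in a face $\theta$ with exactly $k+2$ vertices, and
\[
\omega(\theta_j)\le\omega(\theta)\le\omega(\theta_i).
\]
If $\omega(\theta_i)=\omega(\theta_j)$, then $\theta_i=\theta=\theta_j$, and $i=j$ by Step 2. The selected submatrix is therefore triangular with ones on the diagonal. Hence $\delta_q\ge c_2(4D)^{-4}n^mV/4$.
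\end{proof}

\subsection{Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $m$. If $k\ge k_0$, the result follows from Proposition \ref{prop:large}, \eqref{eq:defect} and \eqref{eq:betti}, because $\binom{n-1}{m}\le n^m$. Only finitely many pairs $(n,k)$ remain. By \eqref{eq:betti}, it is enough to show for each of them that every Betti number falls short of \eqref{eq:BLR} by at least $\epsilon V$ for large $d$, where $\epsilon>0$ depends only on $(n,k)$.

Let $k\ge3$. Each interior vertex lies in an interior face with $k-2$ vertices, so $f^\circ_{k-3}(\Gamma)\ge f_0^\circ(\Gamma)/(k-2)$. As $f_0^\circ(\Gamma)=V/n!+O(d^{n-1})$, Theorem \ref{thm:exact} gives the claim.

Let $k=2$, so that $m\ge2$. Only $O(d^{n-1})$ members of $\BB(\emptyset)$ lie in the boundary. Propositions \ref{prop:beta} and \ref{prop:B}, together with \eqref{eq:euler}, give
\[
\delta_1\ge\frac{V}{48\,n^8\,n!}-O(d^{n-1}),\qquad
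\delta_q\ge\frac{a_{n,n+2-q}\,V}{48\,n^8}-O(d^{n-1})\quad\text{for }2\le q\le\frac m2.
\]
By \eqref{eq:defect}, this proves the claim for $b_q$ with $0\le q\le m/2$. Both sides of \eqref{eq:BLR} are invariant under $q\mapsto m-q$, by Poincar\'e duality and Serre duality. So the claim holds for all $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
If (2) fails, then $n\ge4$ and $2\le k\le n-1$, and Theorem \ref{thm:main} rules out (1). Conversely, \eqref{eq:BLR} is an equality for $k\in\{0,n\}$ by \cite[Theorem 1.2]{BLR24}. The case $k=1$ is the result of \cite{IV06}, and the case $(n,k)=(3,2)$ is the construction of \cite{Pas26}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
For $m\le3$ this follows from Theorem \ref{thm:main}. Let $m\ge4$, and take $q=\lfloor m/2\rfloor$. Put $l=p+4$ and $y=k-2$. Propositions \ref{prop:beta} and \ref{prop:B} give
\[
\delta_q\ge\frac1{48\,n^8}\sum_{|Y|=y}h_l(\lk Y)-O(d^{n-1}).
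\]
In \eqref{eq:links} we keep only the term $j=l+\lfloor y/2\rfloor$. It equals
\[
h_j(\Gamma)\binom{n+1}{y}\binom{m+3}{l}\binom{y}{\lfloor y/2\rfloor}\binom{n+1}{j}^{-1}.
\]
We have $l\le m+2$ and $|l-\frac{m+3}2|\le3$. Likewise $j\le n$ and $|j-\frac{n+1}2|\le3$. In what follows, $c$ denotes various positive absolute constants. Stirling's formula gives
\[
\binom{m+3}{l}\ge\frac{c\,2^{m+3}}{\sqrt n},\qquad
\binom{y}{\lfloor y/2\rfloor}\ge\frac{c\,2^y}{\sqrt n},\qquad
\binom{n+1}{j}\le\frac{2^{n+1}}{\sqrt n}.
\]
The local limit theorem for Eulerian numbers \cite{Ben73} gives $a_{n,j}\ge c/\sqrt n$. Finally,
\[
\binom{n+1}{y}\ge\binom{n-1}{k-2}\ge\frac1n\binom{n-1}{m}.
\]
Since $(m+3)+y=n+1$, we obtain $\delta_q\ge c\,n^{-10}\binom{n-1}{m}V-O(d^{n-1})$. The theorem follows by summing \eqref{eq:defect} over all degrees and using \eqref{eq:betti}.
\end{proof}

\section{Connected components}\label{sec:b0}

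Here $\Gamma$ triangulates $\Delta$ and $1\le k\le n-1$. As in \cite{Pas26}, we bound the size of the components from below.

A \emph{piece} is a pair $(\sigma,s)$, where $\sigma$ is an $n$-simplex and $s\in\EE(\sigma)$. It stands for the barycentre of the copy of $\sigma$ in $\Delta(s)$, which is a point of $X_{\Gamma,\EE}$. Every component contains a piece. Let $w(\sigma,s)$ be the number of pieces in the component of $(\sigma,s)$, so that
\[
b_0(X_{\Gamma,\EE})=\sum_{(\sigma,s)}\frac1{w(\sigma,s)}.
\]

If $u\in\sigma$ and $s\in\EE(\sigma\setminus u)$, the piece $(\sigma,s)$ has a \emph{neighbour across} $\sigma\setminus u$, which lies in the same component. If $\sigma\setminus u$ is interior, this is $(\sigma',s)$, where $\sigma'$ is the other $n$-simplex containing $\sigma\setminus u$. Otherwise it is $(\sigma,s+g)$, where $g$ generates $(\sigma\setminus u)^\perp$. Different facets give different neighbours. For a $k$-simplex $\kappa$, let $\nu(\kappa)$ be the number of $n$-simplices containing it.

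\begin{lemma}\label{lem:size}
Let $\kappa\subset\sigma$ be a $k$-simplex and let $s\in\EE(\kappa)$. Then
\[
w(\sigma,s)\ge m+2\qquad\text{and}\qquad w(\sigma,s)\ge\frac{m+2}{m+1}\,\nu(\kappa).
\]
\end{lemma}

\begin{proof}
By the parity condition, $s\in\EE(\kappa')$ for some other $k$-simplex $\kappa'\subset\sigma$. Taking $u\in\kappa\setminus\kappa'$, we get a neighbour across a facet $\sigma\setminus u$ with $u\in\kappa$. There are also neighbours across the $m$ facets that contain $\kappa$. This gives the first inequality.

The $\nu(\kappa)$ pieces $(\sigma_1,s)$ with $\sigma_1\supset\kappa$ lie in one component. For each of them, choose as above a neighbour across a facet $\sigma_1\setminus u$ with $u\in\kappa$. It is not one of these $\nu(\kappa)$ pieces. A neighbour of the form $(\sigma_1,s+g)$ is chosen only once. If the neighbour is $(\sigma',s)$, then $u$ is the only vertex of $\kappa$ outside $\sigma'$, and $\sigma_1$ is obtained from $\sigma'\cup u$ by removing one of the $m+1$ vertices of $\sigma'\setminus\kappa$. So it is chosen at most $m+1$ times. This gives the second inequality.
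\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b0}]
Fix an $n$-simplex $\sigma$. By Theorem \ref{thm:known}(3) and \cite[Lemma 2.4]{BLR24},
\[
|\EE(\sigma)|=\sum_i\dim\F_i(\sigma)=\sum_{i=0}^m\binom ni.
\]
Fix $v_0\in\sigma$, and use the functions $s\mapsto s(v-v_0)$, for $v\in\sigma\setminus v_0$, as coordinates on $G$. Let $\kappa\subset\sigma$ be a $k$-simplex containing $v_0$. The indicator function of $\EE(\kappa)$ is a polynomial with top-degree term $\prod_{v\in\kappa\setminus v_0}s(v-v_0)$. These $\binom nm$ functions are thus linearly independent. A non-zero maximal minor of their matrix of values provides pairwise distinct elements $s_\kappa\in\EE(\kappa)$.

We apply the second inequality of Lemma \ref{lem:size} to the $s_\kappa$, and the first to the other elements of $\EE(\sigma)$. This yields
\[
\sum_{s\in\EE(\sigma)}\frac1{w(\sigma,s)}\le\frac{m+1}{m+2}\sum_{v_0\in\kappa\subset\sigma}\frac1{\nu(\kappa)}+\frac1{m+2}\sum_{i=0}^{m-1}\binom ni.
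\]
Average over $v_0$, and then sum over the $\Vol(\Delta)$ simplices $\sigma$.
\end{proof}

\begin{rem}\label{rem:b0}
For $d\Delta$, formulas \eqref{eq:links} and \eqref{eq:euler} show that $f_k(\Gamma)/V$ tends to $\sum_ja_{n,j}\binom{n+1-j}{m}$. The distribution $(a_{n,j})_j$ has mean $\frac{n+1}2$ and variance $\frac{n+1}{12}$. So up to $O(d^{n-1})$, the bound of Theorem \ref{thm:b0} is $\frac{n+1}3V$ for curves and $\frac{3n^2+3n+10}{32}V$ for surfaces.

By \cite{Pas26}, the bound \eqref{eq:BLR} for $b_0$ is asymptotic to $\frac{k!}{n!}S(n,k)V$, where $S(n,k)$ is a Stirling number of the second kind. For fixed $m$ and $n\to\infty$, this coefficient and the limit of $f_k(\Gamma)/V$ are both equivalent to $n^m/(2^mm!)$. This gives the ratio $\frac{m+1}{m+2}$ stated in the introduction.
\end{rem}

\appendix
\section{A lemma on chords}\label{sec:app}

\begin{lemma}\label{lem:chords}
For every $\mu>0$ there are $\mu'>0$ and $K_0$ with the following property. Any set of at least $\mu K^2$ chords on $K\ge K_0$ cyclically ordered points contains at least $\mu'K$ pairs of crossing chords, such that two chords from different pairs are disjoint and do not cross.
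\end{lemma}

\begin{proof}
Put $t=\lceil8/\mu\rceil$, and cut the circle into $N=\lceil K/t\rceil$ consecutive arcs $I_1,\dots,I_N$ of at most $t$ points. Call a pair $a<b$ \emph{rich} if at least $2t$ of the given chords join $I_a$ to $I_b$.

A rich pair carries two crossing chords. To see this, number the points of $I_a$ in the direction of the cyclic order, and those of $I_b$ in the opposite direction. Pairwise non-crossing chords $(i,j)$ between these arcs form a chain for the product order. So $i+j$ is injective on them, and there are at most $2t-1$.

The chords that lie inside an arc, or that join a pair that is not rich, number at most $Nt^2/2+tN^2$. For large $K$ this is at most $2K^2/t\le\mu K^2/4$. A pair carries at most $t^2$ chords, so there are at least $\mu K^2/(2t^2)$ rich pairs. The sum $a+b$ takes fewer than $2N\le4K/t$ values. Hence at least $\mu K/(8t)$ rich pairs have the same sum. These pairs are disjoint and nested. Choosing two crossing chords in each of them proves the lemma with $\mu'=\mu/(8t)$.
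\end{proof}

\end{document}
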